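\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[centering,vscale=0.72,hscale=0.72]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{recollection}[equation]{Recollection}

\def\C{\mathcal{C}}
\def\M{\mathcal{M}}
\def\X{\mathcal{X}}
\def\Y{\mathcal{Y}}
\def\OO{\mathcal{O}}
\def\ZZ{\mathbb{Z}}
\def\Gm{\mathbb{G}_m}
\def\MH{\mathcal{M}_{\mathcal{C}}^{\heartsuit}}
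\def\ST{\overline{\mathrm{ST}}_R}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Good moduli for pseudo-perfect objects: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lampetti's theorem on good moduli spaces for Toën-Vaquié moduli of objects.
One argument yields both valuative criteria, and the closed points are found by linear algebra.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Alper's good moduli spaces \cite{Alp} do for an algebraic stack what the ring of invariants does for a linearly reductive group acting on an affine scheme.
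In characteristic zero, Alper, Halpern-Leistner and Heinloth \cite{AHLH} reduced the existence of a separated good moduli space to two valuative criteria, $\Theta$-reductiveness and $\mathrm{S}$-completeness.
They checked these criteria for Artin-Zhang's moduli of objects in an abelian category \cite{AZ}, and the spaces obtained in this way are proper.
In order to reach non-proper examples, such as character varieties, Lampetti \cite{Lam} carried their method over to Toën-Vaquié's moduli of \textit{pseudo-perfect} objects \cite{TV}.
The purpose of this paper is to give a simpler proof of his theorem. \medskip

The setting is as follows.
We are given a noetherian $\mathbb{Q}$-algebra $k$, a $k$-linear $\infty$-category $\C$ of finite type, and an admissible $t$-structure $\tau$ on $\C$ which universally satisfies openness of flatness.
The families which are both pseudo-perfect and flat form an algebraic stack $\MH$.
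One more hypothesis is required:

\begin{assumption}\label{assumption}
If $R$ is a DVR over $k$, then the class of pseudo-perfect objects of $\C_R^\heartsuit$ is closed under subobjects.
\end{assumption}

\begin{example}
All these hypotheses hold for perverse sheaves on a Whitney stratified algebraic variety, and in particular for local systems \cite[Section 4]{Lam}.
\end{example}

Let $\kappa$ be any algebraically closed field over $k$.
We prove the following result, which is \cite[Theorems 1.0.6 and 3.3.2]{Lam}.

\begin{theorem}[Theorem \ref{main}]
Under Assumption \ref{assumption}, the stack $\MH$ is $\Theta$-reductive and $\mathrm{S}$-complete.
If $\X \subset \MH$ is closed and quasi-compact, then it has a separated good moduli space $X$, and $X(\kappa)$ is the set of isomorphism classes of semisimple pseudo-perfect objects of $\C_\kappa^\heartsuit$ which belong to $\X(\kappa)$.
\end{theorem}

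Both criteria ask to extend a $\Gm$-equivariant family across the origin of $\Spec(B)$, where
\[
B = R[t] \qquad \text{or} \qquad B = R[s,t]/(st-\pi)
\]
for a DVR $R$ with uniformizer $\pi$.
The proof in \cite{Lam} first develops a local criterion for flatness and deduces a Hartogs lemma for flat families.
It then describes the derived categories of the two stacks $[\Spec(B)/\Gm]$, by means of \cite{Mou} and of an appendix, and classifies the flat pseudo-perfect families on each of them by a separate dévissage.
Finally, it shows that semisimple objects are closed points by combining both criteria with the results on specializations in \cite[Lemmas 3.24 and 3.25]{AHLH}. \medskip

We replace these steps by three observations.
\begin{enumerate}\itemsep=0.2cm
\item The candidate extension is the kernel of a map between flat objects.
Since $B$ has global dimension two, every such kernel is flat (Lemma \ref{kernel}).
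\item Since $B$ is regular, pseudo-perfectness means that one ordinary graded $B$-module is finitely generated.
This can be read off from the fibers at $t=1$ and $s=1$, or from the fiber at $t=1$ and the locus $\pi \neq 0$ (Proposition \ref{finiteness}).
No classification of families is needed.
\item A flat family which is generically isomorphic to a fixed semisimple object embeds into a direct sum of copies of that object.
This forces the family to be locally constant (Lemma \ref{semisimple_closed}).
\end{enumerate}

\subsection{Relation with earlier work}
We keep two ideas from \cite[Section 7]{AHLH} and \cite{Lam}: the extension is the truncated pushforward, and its weight spaces form a chain of subobjects which stabilizes by compactness.
Observation (1) transposes the classical fact that second syzygies over a ring of global dimension two are projective.
Lemmas \ref{isom} and \ref{closed_semisimple} adapt standard arguments, whose sources are indicated where they appear.
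For constructible sheaves and Stokes functors there is another shortcut, through Hartogs' principle \cite{LamStokes}, but that principle fails in the present generality (Remark \ref{no_hartogs}).

Like \cite{Lam}, we rely on the foundational results of \cite{TV} and on the general theorems about good moduli spaces stated in Section \ref{criteria}.
We use no result of \cite{Lam} or of \cite[Section 7]{AHLH}.

\subsection{Linear overview}
Section \ref{generalities} sets up the moduli problem and proves that its diagonal is affine.
In Section \ref{good} we verify the valuative criteria, determine the closed points, and deduce the theorem.

\subsection{Notation}
The following conventions hold throughout.
\begin{itemize}\itemsep=0.1cm
\item $k$ is a noetherian ring containing $\mathbb{Q}$. Rings are commutative $k$-algebras, and are discrete unless we say otherwise.
\item $\Mod_A$ and $\QCoh(Z)$ are derived $\infty$-categories, tensor products are derived, and indexing is homological. An \textit{$A$-module} is an object of $\Mod_A^\heartsuit$.
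\item $\RHom_A$ is the mapping complex in an $A$-linear $\infty$-category, and $\Hom_A \coloneqq \pi_0 \RHom_A$.
\item $\C$ is a compactly generated $k$-linear stable $\infty$-category of finite type in the sense of \cite{TV}, and $\C^\omega$ is its subcategory of compact objects.
\end{itemize}

\section{Moduli of flat objects}\label{generalities}

This section fixes the definitions, proves two lemmas on flat families, and states the general theorems that we quote.

\subsection{Pseudo-perfect families}

\begin{recollection}\label{families}
Let $Z$ be an algebraic stack over $k$.
A \textit{family} over $Z$ is an object of $\C_Z \coloneqq \C \otimes_k \QCoh(Z)$, that is, an exact $k$-linear functor $(\C^\omega)^{op} \to \QCoh(Z)$.
We write $\C_A$ if $Z = \Spec(A)$.
Colimits, pullbacks, pushforwards and tensor products with complexes are computed value by value.
Therefore descent, Mayer-Vietoris sequences and the other functorial identities between quasi-coherent complexes hold for families as well.
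\end{recollection}

\begin{recollection}\label{pseudo_perfect}
Being of finite type, $\C$ is smooth and has a compact generator $E$ \cite[Section 2.2]{TV}, which we fix.
Then $E \otimes_k A$ is a compact generator of $\C_A$, so the functor
\[
\C_A \to \Mod_A, \qquad F \mapsto F(E) = \RHom_A(E \otimes_k A, F)
\]
is conservative.
One calls $F$ \textit{pseudo-perfect} if $F(E)$ is perfect.
This property is stable under extension of scalars, fibers, cofibers and retracts.
As $\C$ is smooth, pseudo-perfect objects of $\C_A$ are compact \cite[Lemma 2.8]{TV}.
\end{recollection}

For $F \in \C_A$, consider the $A$-module $H(F) \coloneqq \bigoplus_{i \in \ZZ} \pi_i(F(E))$.
Over a regular noetherian ring of finite dimension, the perfect complexes are the bounded complexes with finitely generated homotopy modules.
For such a ring $A$ we thus have
\begin{equation}\label{regular}
F \text{ is pseudo-perfect} \iff H(F) \text{ is a finitely generated $A$-module}.
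\end{equation}

\subsection{Flat families}

\begin{recollection}
We fix an \textit{admissible} $t$-structure $\tau$ on $\C$: it is non-degenerate, and $\C_{\leq 0}$ is closed under filtered colimits.
It induces a $t$-structure on each $\C_A$, in which an object is connective or coconnective when its underlying object of $\C$ is.
Restriction of scalars is $t$-exact.
The functors $\pi_i$ commute with filtered colimits, hence with direct sums and with localizations.
The heart $\C_A^\heartsuit$ is a Grothendieck abelian category \cite[Remark 1.3.5.23]{HA}.
\end{recollection}

\begin{definition}
An object $F \in \C_A$ is \textit{flat} if $F \otimes_A M \in \C_A^\heartsuit$ for all $A$-modules $M$.
\end{definition}

\begin{remark}\label{flat_basics}
We will freely use the following consequences of the definition.
\begin{enumerate}\itemsep=0.1cm
\item A flat object $F$ lies in the heart, and $F \otimes_A -$ takes short exact sequences of modules to short exact sequences. In particular it takes injections to monomorphisms.
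\item An extension of flat objects is flat. Over a field, all objects of the heart are flat.
\item Extension of scalars along $A \to A'$ preserves flatness, because $(F \otimes_A A') \otimes_{A'} M \simeq F \otimes_A M$. If $A \to A'$ is flat, so does restriction of scalars, because $F \otimes_A M \simeq F \otimes_{A'} (A' \otimes_A M)$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{kernel}
Let $A$ be a ring of global dimension at most $2$, and let $f \colon P \to Q$ be a morphism between flat objects of $\C_A^\heartsuit$.
Then $\ker f$ is flat.
\end{lemma}

\begin{proof}
Let $M$ be an $A$-module.
Tensoring with a projective module preserves the heart, and $M$ has a projective resolution of length $2$.
So for every $N \in \C_A^\heartsuit$, the object $N \otimes_A M$ lies in degrees $[0,2]$.
Now consider the fiber sequence
\[
(\coker f \otimes_A M)[-2] \to \ker f \otimes_A M \to \fib(P \otimes_A M \to Q \otimes_A M).
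\]
By what we just said, the middle term is connective and the left term is coconnective.
The right term is coconnective as $P$ and $Q$ are flat.
Hence the middle term lies in the heart.
\end{proof}

\subsection{The moduli stack and its diagonal}

\begin{recollection}\label{algebraic}
The definitions above make sense over simplicial rings.
Pseudo-perfect families then form a locally geometric derived stack $\M_\C$, locally of finite presentation over $k$ \cite[Theorem 3.6]{TV}.
We assume from now on that $\tau$ \textit{universally satisfies openness of flatness}, so that the flat families form an open substack $\M_\C^{[0,0]} \subset \M_\C$.
Its classical truncation $\MH$ sends a ring $A$ to the ordinary groupoid of flat pseudo-perfect objects of $\C_A^\heartsuit$.
It is therefore an algebraic stack, locally of finite presentation over $k$ \cite[Lemma 2.19]{TV}.
\end{recollection}

The next proof is Grothendieck's argument for coherent sheaves \cite[7.7.6]{EGA}.

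\begin{lemma}\label{isom}
Let $F, G \in \MH(A)$.
Then $\RHom_A(F,G)$ is perfect, and $\Isom(F,G)$ is an affine $A$-scheme of finite type.
In particular, the diagonal of $\MH$ is affine.
\end{lemma}

\begin{proof}
Being compact, $F$ is built from $E \otimes_k A$ by shifts, cofibers and retracts.
Hence $\RHom_A(F,G)$ is perfect, and if $D$ denotes its dual we have
\[
\RHom_A(F, G \otimes_A M) \simeq \RHom_A(F,G) \otimes_A M \simeq \RHom_A(D, M)
\]
for every $A$-module $M$.
The left-hand side is coconnective, since $F$ and $G \otimes_A M$ lie in the heart.
Taking for $M$ the lowest nonzero homotopy module of $D$, we see that $D$ is connective.
So for every $A$-algebra $A'$,
\[
\Hom_{A'}(F \otimes_A A', G \otimes_A A') = \Hom_A(F, G \otimes_A A') = \Hom_A(\pi_0 D, A').
\]
Morphisms from $F$ to $G$ are thus represented by $\Spec(\Sym_A \pi_0 D)$, which is of finite type.
The same goes for morphisms from $G$ to $F$, and $\Isom(F,G)$ is the closed subscheme of the product given by $fg = 1$ and $gf = 1$.
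\end{proof}

\begin{corollary}\label{atlas}
Let $Y$ be a regular noetherian $k$-scheme with a $\Gm$-action, and let $U \subset Y$ be an invariant open subscheme whose complement has codimension at least $2$.
Then the restriction functor
\[
\MH([Y/\Gm]) \to \MH([U/\Gm])
\]
is fully faithful.
A family lies in its essential image as soon as its pullback to $U$ extends to an object of $\MH(Y)$.
\end{corollary}

\begin{proof}
Regular functions extend uniquely across $Y \setminus U$, hence so do sections of affine morphisms to $Y$.
By Lemma \ref{isom}, the functor $\MH(Y) \to \MH(U)$ is fully faithful.
The same holds for $\Gm^n \times U \subset \Gm^n \times Y$.
An equivariant structure on an object of $\MH(Y)$ is an isomorphism over $\Gm \times Y$ subject to an equation over $\Gm^2 \times Y$, and equivariance of an isomorphism is an equation over $\Gm \times Y$.
All of these may therefore be given, or checked, with $U$ in place of $Y$.
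\end{proof}

\subsection{General results on good moduli spaces}\label{criteria}

A \textit{good moduli space} of $\X$ is a qcqs morphism $q \colon \X \to X$ to an algebraic space such that $q_\ast$ is exact on quasi-coherent sheaves and $q_\ast \OO_\X = \OO_X$.

\begin{notation}\label{test_rings}
Let $R$ be a DVR over $k$, with uniformizer $\pi$ and fraction field $K$.
We let $(B,y)$ be one of the pairs
\[
(\Theta) \quad B = R[t], \ \ y = \pi; \qquad\qquad (\mathrm{S}) \quad B = R[s,t]/(st-\pi), \ \ y = s.
\]
We grade $B$ by giving $R$, $t$, $s$ the weights $0$, $1$, $-1$.
In both cases $B$ is a regular noetherian domain of dimension $2$, and $U \coloneqq D(t) \cup D(y)$ is the complement in $\Spec(B)$ of a point of codimension $2$.
The stack $[\Spec(B)/\Gm]$ is called $\Theta_R$ in the first case and $\ST$ in the second.
\end{notation}

\begin{definition}
A stack $\X$ over $k$ is \textit{$\Theta$-reductive} (resp. \textit{$\mathrm{S}$-complete}) if in case $(\Theta)$ (resp. $(\mathrm{S})$), for all $R$, every $k$-morphism $[U/\Gm] \to \X$ extends uniquely to $[\Spec(B)/\Gm]$.
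\end{definition}

\begin{theorem}\label{quoted}
Let $\X$ be an algebraic stack of finite presentation over $k$ with affine diagonal.
\begin{enumerate}\itemsep=0.2cm
\item \textup{(\cite[Theorem A]{AHLH})} $\X$ has a separated good moduli space if and only if it is $\Theta$-reductive and $\mathrm{S}$-complete.
\item \textup{(\cite[Theorem 4.16-(iv)]{Alp})} Let $\X \to X$ be a good moduli space and $\kappa$ an algebraically closed field over $k$. Then $\X(\kappa) \to X(\kappa)$ is surjective, and two points have the same image exactly when their closures in $\X \times_k \Spec(\kappa)$ meet.
\item \textup{(\cite[Theorem 2.12]{AHPS})} Let $\X \to X$ be a good moduli space. Every derived algebraic stack with truncation $\X$ has a derived good moduli space, whose truncation is $X$.
\end{enumerate}
\end{theorem}

\section{\texorpdfstring{Good moduli spaces for closed substacks of $\MH$}{Good moduli spaces for closed substacks}}\label{good}

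Assumption \ref{assumption} is in force in this section.
Its first two paragraphs are independent of each other.

\subsection{\texorpdfstring{$\Theta$-reductiveness and $\mathrm{S}$-completeness}{Theta-reductiveness and S-completeness}}

We keep Notation \ref{test_rings}.
A \textit{grading} of $G \in \C_B^\heartsuit$ is a decomposition $G = \bigoplus_{n \in \ZZ} G_n$ in $\C_R^\heartsuit$ such that the elements of weight $d$ of $B$ map $G_n$ to $G_{n+d}$.

\begin{proposition}\label{finiteness}
Let $G \in \C_B^\heartsuit$ be flat and graded.
If $G$ is pseudo-perfect over $D(t)$ and over $D(y)$, then it is pseudo-perfect.
\end{proposition}

\begin{proof}
By flatness, the maps in the chain
\[
\cdots \xrightarrow{t} G_{n} \xrightarrow{t} G_{n+1} \xrightarrow{t} \cdots
\]
are monomorphisms.
The $G_n$ are therefore subobjects of the colimit $L$ of this chain.
Now $L$ is the cokernel of $t-1$ acting on $\bigoplus_n G_n$, that is,
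\[
L = G \otimes_B B/(t-1).
\]
We have $B/(t-1) = R$, and the locus $\{t=1\}$ is contained in $D(t)$.
So $L$ is pseudo-perfect over $R$, and by Assumption \ref{assumption} every $G_n$ is too.
Thus
\begin{itemize}
\item[(a)] $H(G_n)$ is a finitely generated $R$-module for all $n$.
\end{itemize}
Moreover $L$ is compact, so its identity factors through some $G_n \subset L$. Thus
\begin{itemize}
\item[(b)] $t \colon G_n \to G_{n+1}$ is an isomorphism for $n \gg 0$.
\end{itemize}
In case $(\mathrm{S})$, exchanging $s$ and $t$ gives
\begin{itemize}
\item[(c)] $s \colon G_n \to G_{n-1}$ is an isomorphism for $n \ll 0$.
\end{itemize}
In case $(\Theta)$, the graded $K[t]$-module $H(G[1/\pi]) = \bigoplus_n H(G_n[1/\pi])$ is finitely generated, so it vanishes in weights $n \ll 0$.
For these $n$ we get $G_n[1/\pi] = 0$.
Since $G \to G[1/\pi]$ is a monomorphism by flatness, we obtain
\begin{itemize}
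\item[(c$'$)] $G_n = 0$ for $n \ll 0$.
\end{itemize}
By (b) and either (c) or (c$'$), the $B$-module $H(G) = \bigoplus_n H(G_n)$ is generated by finitely many of the $H(G_n)$.
By (a) it is finitely generated, and \eqref{regular} concludes the proof.
\end{proof}

\begin{proposition}\label{valuative}
The stack $\MH$ is $\Theta$-reductive and $\mathrm{S}$-complete.
\end{proposition}

\begin{proof}
Let $F \in \MH([U/\Gm])$ and let $F_U$ be its pullback to $U$.
By Corollary \ref{atlas}, it suffices to extend $F_U$ to a flat pseudo-perfect object of $\C_B$.

Let $j \colon U \to \Spec(B)$ be the inclusion, and let $F_t$, $F_y$, $F_{ty}$ be the restrictions of $F_U$ to $D(t)$, $D(y)$, $D(ty)$.
We regard them as objects of $\C_B$, and as such they are flat by Remark \ref{flat_basics}-(3).
By Mayer-Vietoris, $j_\ast F_U \simeq \fib(F_t \oplus F_y \to F_{ty})$.
Put
\[
G \coloneqq \pi_0 (j_\ast F_U) = \ker(F_t \oplus F_y \to F_{ty}).
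\]
Lemma \ref{kernel} shows that $G$ is flat.
Localization is $t$-exact, and the localizations of $j_\ast F_U$ at $t$ and at $y$ are $F_t$ and $F_y$, which lie in the heart.
So $G \to j_\ast F_U$ is an equivalence over $U$, and $G$ extends $F_U$.

The derived global sections of an equivariant complex on $U$ are the direct sum of their weight spaces, functorially and $R$-linearly, and an element of weight $d$ of $B$ raises weights by $d$.
Applying this to the values of $F$ (Recollection \ref{families}) and taking $\pi_0$, we get a grading of $G$.
By Proposition \ref{finiteness}, $G$ is pseudo-perfect.
\end{proof}

\begin{remark}\label{no_hartogs}
Families on a punctured regular surface do not extend in general.
Let $k$ be a field and $\C = \QCoh(\mathbb{P}^1)$.
The graph of $\mathbb{A}^2 \setminus \{0\} \to \mathbb{P}^1$ is a flat family of sheaves of length one.
It has no flat coherent extension to $\mathbb{A}^2$, since this map to $\mathbb{P}^1$ does not extend.
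\end{remark}

\subsection{Closed points}

Let $\kappa$ be an algebraically closed field over $k$ and put $\M_\kappa \coloneqq \MH \times_k \Spec(\kappa)$.
A pseudo-perfect object $F \in \C_\kappa^\heartsuit$ defines a point $[F]$ of the topological space $|\M_\kappa|$.
By Lemma \ref{isom}, the spaces of morphisms between such objects are finite dimensional.
By the same lemma and the Nullstellensatz, $[F] = [F']$ if and only if $F \simeq F'$.

We show that $[F]$ is closed precisely when $F$ is semisimple, as in Artin's theorem for modules over an algebra \cite{Art}.
The first half uses the usual degeneration to the associated graded, as does \cite[Lemma 7.19]{AHLH}, followed by the easy case of Miyata's splitting criterion \cite{Miy}.

\begin{lemma}\label{closed_semisimple}
Let $F \in \C_\kappa^\heartsuit$ be pseudo-perfect. If $[F]$ is closed, then $F$ is semisimple.
\end{lemma}

\begin{proof}
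Let $0 \to F' \to F \to F'' \to 0$ be exact in $\C_\kappa^\heartsuit$.
By \eqref{regular}, restriction of scalars along $\kappa[[x]] \to \kappa$ preserves and detects pseudo-perfectness.
So Assumption \ref{assumption} shows that $F'$, and then $F''$, are pseudo-perfect.

Let $e \colon F'' \to F'[1]$ be the class of the sequence.
The class $xe$ defines an extension of $F'' \otimes_\kappa \kappa[x]$ by $F' \otimes_\kappa \kappa[x]$, which is flat and pseudo-perfect.
The resulting morphism $\mathbb{A}^1_\kappa \to \M_\kappa$ sends $\{x \neq 0\}$ to $[F]$ and the origin to $[F' \oplus F'']$.
As $[F]$ is closed, $F \simeq F' \oplus F''$.
Counting dimensions in the exact sequence
\[
0 \to \Hom_\kappa(F'', F') \to \Hom_\kappa(F'', F) \to \Hom_\kappa(F'', F''),
\]
we find that the last map is onto.
Hence every subobject $F'$ of $F$ is a direct summand.

Since $\Hom_\kappa(F,F)$ is finite dimensional, $F$ is a finite direct sum of indecomposable objects.
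A subobject of one of them splits off from $F$, hence from that summand.
So these summands are simple.
\end{proof}

\begin{lemma}\label{semisimple_closed}
Let $F \in \C_\kappa^\heartsuit$ be pseudo-perfect. If $F$ is semisimple, then $[F]$ is closed.
\end{lemma}

\begin{proof}
Since $F$ is compact, it is a finite sum $\bigoplus_i S_i^{\oplus m_i}$ with the $S_i$ simple and pairwise non-isomorphic.
The $S_i$ are pseudo-perfect, so $\Hom_\kappa(S_i,S_i) = \kappa$ by Schur's lemma.

Let $A$ be a finitely generated $\kappa$-algebra and $G \in \M_\kappa(A)$.
We must show that the preimage $Z \subset \Spec(A)$ of $[F]$ is closed.
This set is the image of the scheme $\Isom(G, F \otimes_\kappa A)$, which is of the form $\Spec(A')$ by Lemma \ref{isom}.
After replacing $A$ by its image in $A'$, we have $A \subset A'$, and it suffices to prove that $Z = \Spec(A)$.

By flatness, we have a monomorphism
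\[
G \hookrightarrow G \otimes_A A' \simeq F \otimes_\kappa A'.
\]
In the Grothendieck category $\C_\kappa^\heartsuit$, the target is a direct sum of copies of the $S_i$.
Hence so is its subobject $G$.
In other words, the $A$-linear evaluation map
\[
\bigoplus_i S_i \otimes_\kappa V_i \to G, \qquad V_i \coloneqq \Hom_\kappa(S_i, G) = \Hom_A(S_i \otimes_\kappa A, G),
\]
is an isomorphism.
Each $A$-module $V_i$ is finitely generated by Lemma \ref{isom}.
It is flat: for an $A$-module $M$, the object $S_i \otimes_\kappa (V_i \otimes_A M)$ is a summand of $G \otimes_A M \in \C_A^\heartsuit$, so the complex $V_i \otimes_A M$ is discrete.
Finally,
\[
V_i \otimes_A A' \simeq \Hom_\kappa(S_i, G \otimes_A A') \simeq (A')^{m_i},
\]
and $\Spec(A') \to \Spec(A)$ has dense image.
So $V_i$ is locally free of rank $m_i$.
Thus $G$ is Zariski locally isomorphic to $F \otimes_\kappa A$, and $Z = \Spec(A)$.
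\end{proof}

\subsection{The existence theorem}

It only remains to apply the general results of Section \ref{criteria}.

\begin{theorem}\label{main}
Let $\C$ be of finite type over $k$, and let $\tau$ be an admissible $t$-structure on $\C$ for which universal openness of flatness and Assumption \ref{assumption} hold.
Then $\MH$ is $\Theta$-reductive and $\mathrm{S}$-complete.
Moreover, for every closed quasi-compact substack $\X \subset \MH$:
\begin{enumerate}\itemsep=0.2cm
\item $\X$ has a separated good moduli space $X$;
\item for every algebraically closed field $\kappa$ over $k$, the map $\X(\kappa) \to X(\kappa)$ induces a bijection from the isomorphism classes of semisimple pseudo-perfect objects of $\C_\kappa^\heartsuit$ belonging to $\X(\kappa)$ onto $X(\kappa)$;
\item if $\X$ is the truncation of a derived algebraic substack of $\M_\C^{[0,0]}$, then that substack has a derived good moduli space, whose truncation is $X$.
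\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{valuative}.
By Recollection \ref{algebraic} and Lemma \ref{isom}, the quasi-compact stack $\X$ has affine diagonal and is of finite presentation over $k$.
Since $U$ is schematically dense in $\Spec(B)$, a morphism $[\Spec(B)/\Gm] \to \MH$ factors through $\X$ whenever its restriction to $[U/\Gm]$ does.
So $\X$ inherits both valuative criteria, and (1) and (3) follow from parts (1) and (3) of Theorem \ref{quoted}.

The stack $\X_\kappa \coloneqq \X \times_k \Spec(\kappa)$ is of finite presentation over $\kappa$.
Hence the closure of each of its points contains a closed point, and its closed points are $\kappa$-rational.
By Theorem \ref{quoted}-(2), the closed points of $\X_\kappa$ map bijectively onto $X(\kappa)$.
As $\X_\kappa$ is closed in $\M_\kappa$, Lemmas \ref{closed_semisimple} and \ref{semisimple_closed} identify them with the isomorphism classes of semisimple objects in $\X(\kappa)$.
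This proves (2).
\end{proof}

\end{document}
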